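\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip{\em #1}~~~}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\large\bf Absolute Stability of Fermion Bag Crystals\\
in the Massive Gross-Neveu Model}

\vspace{12pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
At finite density the fermion bags of the $1+1$ dimensional massive
Gross-Neveu model are believed to form a crystal. The accepted large $N$ phase
diagram rests on an elliptic ansatz for the condensate. We remove the ansatz.
We prove that at every temperature, chemical potential and bare mass the grand
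potential has, up to symmetry, exactly one absolute minimum among condensates
of arbitrary shape and period, and that it is either a constant or the elliptic
crystal. Aperiodic and time dependent fields cannot do better. The proof also
applies when the chemical potential acts on only a fraction of the flavors, a
case in which the thermal crystal had not been determined. We show that a
homogeneous phase which is stable against dilute bags and weak ripples is
absolutely stable.
\end{abstract}

A fermion which owes its mass to a condensate can lower its energy by digging a
hole in that condensate and sitting in it. The Pauli principle limits the
number of fermions that can share one hole. Dense matter must therefore contain
many such bags, and one would like to know how they arrange themselves. It is
often possible to guess an arrangement and to check that it is a saddle point.
It is much harder to show that no other arrangement is better.

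We settle this question for the massive Gross-Neveu (MGN) model \cite{gn},
\begin{equation}\label{action}
S=\int d^2x\left\{\bar\psi\,(i\gamma^\mu\partial_\mu-\si)\,\psi
-\frac{N}{2\lambda}\,(\si^2-2M\si)\right\},
\end{equation}
in the limit where the number $N$ of flavors is large. We denote the vacuum
fermion mass by $m$ and use the renormalization group invariant
$\gamma=M/\lambda m\ge0$. The massless (GN) model is the case $\gamma=0$.

Feinberg and Zee \cite{fz} took the GN bag of Dashen, Hasslacher and Neveu
\cite{dhn} as a trial function. For a bag holding $N\nu$ fermions, $0<\nu\le1$,
they obtained the upper bound
\begin{equation}\label{mass}
\frac{{\cal M}(\nu)}{Nm}=\frac2\pi\sin\theta
+\gamma\log\frac{1+\sin\theta}{1-\sin\theta}\,,\qquad
\frac\theta\pi+\gamma\tan\theta=\frac\nu2
\end{equation}
on the mass. They argued that the true bag is time dependent, but Thies and
Urlichs \cite{tu} showed that the trial function is an exact static saddle
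point, the bipolaron of polymer physics \cite{bk}. Feinberg and Hillel
\cite{fh} then found all static extremal bags by inverse scattering.

At temperature $T$ and chemical potential $\mu$, Schnetz, Thies and Urlichs
\cite{stu0,stu} minimized the grand potential over a family of elliptic
condensates. In terms of three energies $0\le a<b\le c$ this family is
\begin{equation}\label{crystal}
\si_{abc}(x)=\frac{ab}{c}+\frac{c^2-b^2}{c}\,\sn(\alpha x)\,\sn(\alpha x+u)\,,
\end{equation}
where $\alpha^2=c^2-a^2$, the elliptic modulus is given by
$\kappa^2=(c^2-b^2)/\alpha^2$, and $\sn u=\alpha/c$ with $0<u\le{\bf K}$. At
$b=c$ it reduces to the constant $a$. They verified self-consistency and drew
the phase diagram. Condensates with more spectral gaps were set aside on
physical grounds, so that their result is again an upper bound. In the
integrable GN model at $T=0$ the crystal has since been confirmed by the Bethe
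ansatz \cite{mswz,bmrs}, a tool which is not available for $\gamma>0$.

Benini, Mamroud, Reis and Serone \cite{bmrs} also let $\mu$ act on only $N\nu$
of the flavors, which produces a crystal of partially filled bags. Thies
\cite{thies26} recently mapped the phase boundaries of this two-component model
at $T>0$, $\gamma=0$ by testing the homogeneous phases against particular
instabilities. He expected (\ref{crystal}) to describe the crystal, but left
the thermal Hartree-Fock problem unsolved.

We shall prove the following statement about the renormalized grand potential
$\Omega[\si]$, which is defined in (\ref{omega}) below.

\begin{quote}
{\bf Theorem.} {\em Let $T\ge0$, $\mu\ge0$, $\gamma\ge0$ and $0<\nu\le1$. Among
all real periodic $\si(x)$, of any period and square integrable over a period,
$\Omega[\si]$ attains its minimum. The minimizer is unique up to translations
(and up to sign if $\gamma=0$), and it belongs to the family (\ref{crystal}).}
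\end{quote}

\noindent We shall see at the end that the restriction to static periodic
fields costs nothing.

The idea of varying the spectrum instead of the field goes back to \cite{dhn}
and to the finite gap solutions of Peierls models \cite{peierls}. In
particular, Belokolos \cite{belokolos} derived the one gap solution of the
non-relativistic Peierls-Fr\"ohlich problem, temperature included. What we add
is a lower bound which is always saturated, and an argument which counts the
gaps of the saturating field at any temperature.

\head{The grand potential}
Let $\si$ have period $L$, and let $\av{\cdot}$ denote the spatial average. The
Dirac equation at complex energy $z=E+iy$ is
\begin{equation}\label{dirac}
\psi_1'=-\si\psi_1+z\psi_2\,,\qquad \psi_2'=\si\psi_2-z\psi_1\,,
\end{equation}
so that $h_-\psi_1=z^2\psi_1$ with $h_-=-\partial_x^2+\si^2-\si'$. The transfer
matrix over one period has trace $2\Delta(z)$ and eigenvalues of modulus
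$e^{\pm L\ell(z)}$, where $\ell\ge0$ is the Lyapunov exponent.

We use the following facts of Floquet theory \cite{floquet}. The function
$\ell$ is continuous, subharmonic, even in $E$ and in $y$, and bounded on the
real axis. It vanishes precisely on the spectrum $\Sigma$, which is a union of
real intervals of positive length. Its Laplacian is
$\nabla^2\ell=2\delta(y)\,dk/dE$, where $dk/\pi$ is the density of states per
unit length, a positive measure with support $\Sigma$. Finally, with the
Poisson kernel $p_y(E)=|y|/\pi(E^2+y^2)$,
\begin{equation}\label{facts}
\ell(E+iy)=|y|+(p_y*\ell)(E)\,,\qquad
\int\ell(E)\,dE=\frac\pi2\av{\si^2}\,,\qquad \ell(0)=|\av\si|\,.
\end{equation}
The first two relations follow from the Poisson representation of a positive
harmonic function and the asymptotics $\ell(iy)=y+\av{\si^2}/2y+o(1/y)$. The
third is read off from (\ref{dirac}) at $z=0$.

Let $D=\sqrt{-\partial_E^2}$. The harmonic extension $p_y*f$ of a function
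$f(E)$ has Laplacian $-2\delta(y)Df$. Hence, as measures on the real axis,
\begin{equation}\label{Dl}
D\ell=dE-dk\,.
\end{equation}

In infinite volume the logarithm of the modulus of the Dirac determinant is
$\ell(z)$ per unit length (see (\ref{ring}) below). We give $N\nu$ flavors the
chemical potential $\mu$ and the others none. As $\ell$ is even in $E$, this is
the same as using chemical potentials $\mu_f=\mu,-\mu,0$ with weights
$c_f=\nu/2,\nu/2,1-\nu$. As in \cite{fz,fh} we cut off the frequencies, here
$\omega_n=(2n+1)\pi T$, and the bare coupling is
$1/\lambda=\gamma+\pi^{-1}\log(2\Lambda/m)$. The grand potential per flavor and
per unit length, measured from its value at $\si=0$, is then
\begin{equation}\label{omega}
\Omega[\si]=\lim_{\Lambda\to\infty}\Big\{\frac{\av{\si^2}}{2\lambda}
-\gamma m\av\si-T\sum_{|\omega_n|<\Lambda}\sum_fc_f
\big[\ell(\mu_f+i\omega_n)-|\omega_n|\big]\Big\}\,.
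\end{equation}
At $T=0$ the sum $T\sum_n$ becomes $\int d\omega/2\pi$.

We insert (\ref{facts}) into (\ref{omega}), taking $\Lambda/2\pi T$ to be an
integer. In terms of the digamma function $\Psi$ the frequency sum is
\[
2\pi T\sum_{0<\omega_n<\Lambda}\frac{\omega_n}{\xi^2+\omega_n^2}
=\log\frac{\sqrt{\Lambda^2+\xi^2}}{2\pi T}
-\re\Psi\Big(\frac12+\frac{i\xi}{2\pi T}\Big)+O(T^2/\Lambda^2)\,,
\]
uniformly in $\xi=E-\mu_f$. Monotone convergence now gives
\begin{equation}\label{linear}
\pi^2\Omega[\si]=\int W(E)\,\ell(E)\,dE-\pi^2\gamma m\av\si\,,
\end{equation}
where
\begin{equation}\label{W}
W(E)=\pi\gamma+\log\frac{4\pi T}{m}
+\sum_fc_f\re\Psi\Big(\frac12+\frac{i(E-\mu_f)}{2\pi T}\Big)\,.
\end{equation}
At $T=0$ the same steps give $W=\pi\gamma+\sum_fc_f\log(2|E-\mu_f|/m)$. The
function $W$ is even and grows like $\log|E|$, and a very rough $\si$ may have
$\Omega=+\infty$. As a check, a constant has $\ell(E)=\sqrt{\si^2-E^2}$ in its
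gap, and at $T=\mu=0$ (\ref{linear}) returns the effective potential of
\cite{fz},
\begin{equation}\label{veff}
V(\si)=\frac{\si^2}{4\pi}\log\frac{\si^2}{em^2}
+\gamma\Big(\frac{\si^2}2-m\si\Big)\,.
\end{equation}

\head{A variational principle for lower bounds}
For $\av\si\ge0$ the expression (\ref{linear}) is linear in $\ell$, and so are
the constraints $\ell\ge0$ and $dk\ge0$. This suggests introducing a Lagrange
multiplier $\vp(E)$ for the density of states. We call $\vp$ {\em admissible}
if it is real, even and of compact support, if $\vp+\pi\gamma m\log|E|$ is
continuous, and if
\begin{equation}\label{rho}
\rho\equiv W-\pi^2\gamma m\,\delta(E)+D\vp
\end{equation}
is a (signed) measure. For every admissible $\vp$ and every periodic $\si$ we
have the identity
\begin{equation}\label{identity}
\pi^2\Omega[\si]=-\int\vp\,dE+\int\vp\,dk+\int\ell\,d\rho
+\pi^2\gamma m\,\big(|\av\si|-\av\si\big)\,.
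\end{equation}

This follows from (\ref{linear}), (\ref{rho}) and $\ell(0)=|\av\si|$, provided
that $\int\ell\,D\vp=\int\vp\,(dE-dk)$. To justify the last equation, note that
the kernel $Dp_\epsilon$ is even and bounded, while $\ell$ and $\vp$ are
integrable. By Fubini's theorem and (\ref{Dl}),
\[
\int(p_\epsilon*\ell)\,D\vp=\int(p_\epsilon*\vp)\,(dE-dk)\,.
\]
Now let $\epsilon\to0$. On the left, $\ell$ is bounded and continuous, and
$D\vp$ is a finite measure because it decays like $E^{-2}$. On the right,
$|p_\epsilon*\vp|$ is bounded for $\epsilon\le1$ by a fixed function which is
$O(E^{-2})$ at infinity and has only a logarithmic singularity at $E=0$. This
function is $dk$-integrable, because $\partial_y\ell=p_y*dk$ is finite for
$y>0$ and the potential $\ell$ of $dk$ is finite at the origin. Dominated
convergence applies on both sides.

If $\vp\ge0$ and $\rho\ge0$, the last three terms of (\ref{identity}) are
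non-negative, and therefore
\begin{equation}\label{bound}
\Omega[\si]\ge-\frac1{\pi^2}\int\vp\,dE\qquad\mbox{for all }\si\,.
\end{equation}

Such multipliers exist. Let $B_R(E)=\artanh\sqrt{1-E^2/R^2}-\sqrt{1-E^2/R^2}$
for $|E|<R$, and $B_R=0$ otherwise. This function is non-negative. Its harmonic
extension to $y>0$ is $\log|(R-iq)/z|-\im(q-z)/R$, where
$q=\sqrt{z^2-R^2}\sim z$. Taking $-\partial_y$ at $y=0$ we get
\begin{equation}\label{DB}
DB_R=\pi\delta(E)-\frac1R+\frac1R\sqrt{1-R^2/E^2}\;\Theta(|E|-R)\,.
\end{equation}
The measure $\chi=(1-W)_++\pi^2\gamma m\,\delta$ is non-negative, has compact
support, and has finite mass $|\chi|$. We choose $R>|\chi|/\pi$ and set
$\bar\vp=\pi^{-1}B_R*\chi\ge0$. This is admissible, and by (\ref{DB}) its
measure (\ref{rho}) obeys $\bar\rho\ge W+(1-W)_+-|\chi|/\pi R\ge0$.

\head{The best lower bound}
A field can saturate (\ref{bound}) only if $\vp$ vanishes on its bands and
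$\rho$ vanishes on its gaps. We therefore look for an admissible $\vp$ with
\begin{equation}\label{slack}
\vp\ge0\,,\qquad\rho\ge0\,,\qquad
\vp=0\ \mbox{ on }\ \Sigma_*\equiv{\rm supp}\,\rho\,.
\end{equation}
This is an obstacle problem of plane electrostatics \cite{obstacle}, which we
solve by Perron's method. With $\zeta_f=|y|-i(E-\mu_f)$ we define the obstacle
\begin{equation}\label{P}
P(z)=-\pi\gamma m\log|z|+\Big(\pi\gamma+\log\frac{4\pi T}m\Big)|y|
+2\pi T\sum_fc_f\log\Big|\Gamma\Big(\frac12+\frac{\zeta_f}{2\pi T}\Big)\Big|\,.
\end{equation}
At $T=0$ the last two terms are replaced by
$\pi\gamma|y|+\sum_fc_f\re[\zeta_f\log(2\zeta_f/em)]$. In both cases
$\nabla^2P=2\delta(y)\,[W-\pi^2\gamma m\,\delta(E)]$, and $|P|=O(|z|\log|z|)$
at infinity. If we extend an admissible $\vp$ to the plane by the Poisson
kernel, (\ref{rho}) says that
\begin{equation}\label{lap}
\nabla^2(P-\vp)=2\delta(y)\,\rho\,.
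\end{equation}
In particular $P-\bar\vp$ is a continuous subharmonic function lying below $P$.

Let $v$ be the supremum of all subharmonic functions lying below $P$. These are
locally bounded above (near $z=0$ by the maximum principle). The upper
regularization of $v$ is therefore subharmonic \cite{ransford}. It still lies
below $P$, so it equals $v$. The function $v$ is even in $E$ and in $y$, and
$\vp\equiv P-v$ obeys $0\le\vp\le\bar\vp$.

Take a small disc around a point which is off the real axis, or at which $v<P$.
Replacing $v$ in the disc by the Poisson integral of its boundary values gives
a subharmonic function which is at least $v$. It is also at most $P$, in the
first case because $P$ is harmonic in the disc, and in the second because a
constant separates $v$ from $P$ there. Since $v$ is maximal, it was already
harmonic in the disc.

Thus the charge $\nabla^2v$ is supported on the closed set of real points where
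$v=P$. On that set $v$ is finite and continuous, so by the continuity principle
\cite{ransford} it is continuous everywhere. Since $0\le\vp\le\bar\vp$, the
function $\vp$ has compact support on the real axis and is the Poisson integral
of its values there. Hence $\vp$ is admissible, and by (\ref{lap}) it satisfies
(\ref{slack}).

We record three properties of this solution. First, $\rho=W+O(E^{-2})$ at large
$|E|$, so $\Sigma_*$ contains all large $|E|$. Second, $\rho$ has no atoms
because $v$ is finite, so $\Sigma_*$ has no isolated points. Third,
\begin{equation}\label{v}
v(z)={\rm const}+\frac1\pi\int_0^\infty
\log\frac{|r^2-z^2|}{r^2+m^2}\;d\rho(r)\,.
\end{equation}
Indeed, $v$ minus the integral term is harmonic in the whole plane and is
bounded below by $-O(|z|\log|z|)$. It is therefore affine, and being even it is
constant.

\head{A second gap does not open}
So far $\Sigma_*$ could have any number of gaps, even infinitely many. At $T=0$
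one expects a gap only at the Fermi energy, but at $T>0$ there is no sharp
Fermi surface to appeal to. Let us call a point $E>0$ outside $\Sigma_*$ a
{\em peak} if $\vp$ has a local maximum there, strict or not. We claim that
{\em there is at most one peak.}

Take first $T>0$, and use the variable $w=E^2$. From
$|\Gamma(\frac12+i\xi)|^2=\pi/\cosh\pi\xi$ we have on the real axis
\[
P(E)={\rm const}-\pi\gamma m\log|E|
-\pi T\sum_fc_f\log\cosh\frac{E-\mu_f}{2T}\,.
\]
Together with (\ref{v}) this gives, outside $\Sigma_*$,
\begin{equation}\label{force}
\frac{d\vp}{dw}=H(w)-g(w)\,,\qquad
g(w)=\frac{\pi\nu}{4E}\,\frac{\sinh(E/T)}{\cosh(E/T)+C}\,,
\end{equation}
where $C=\cosh(\mu/T)$ and
\begin{equation}\label{H}
H(w)=\frac1\pi\int_0^\infty\frac{d\rho(r)}{r^2-w}-\frac{\pi\gamma m}{2w}
-(1-\nu)\,\pi T\sum_{n\ge0}\frac1{w+\omega_n^2}\,.
\end{equation}
The last term is the pole expansion of $-(1-\nu)(\pi/4E)\tanh(E/2T)$.

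We do not know $\rho$, but we know that it is positive. Hence $H$ is a Herglotz
function: it maps the upper half $w$ plane into itself. The bare mass and the
neutral flavors both enter (\ref{H}) with the sign that preserves this
property, which is why the argument works for all $\gamma$ and $\nu$.

A Herglotz function $J$ obeys
\[
\frac{J(w_1)-J(w_2)}{w_1-w_2}=\beta+\int\frac{dj(t)}{(t-w_1)(t-w_2)}
\]
for some $\beta\ge0$ and some positive measure $dj$. If $J$ is real and
analytic near two real points $w_1\neq w_2$, then $J'>0$ at both, and the
Schwarz inequality gives Loewner's inequality \cite{loewner}
\begin{equation}\label{loewner}
\left[\frac{J(w_1)-J(w_2)}{w_1-w_2}\right]^2\le J'(w_1)\,J'(w_2)\,.
\end{equation}
The two points need not lie in the same gap of $dj$.

The thermal factor $g$ also has a special structure, namely
\begin{equation}\label{split}
\frac{\pi\nu}{4g}=A+\frac CF\,,
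\end{equation}
with
\[
A=E\coth\frac ET=T+\sum_{n\ge1}\frac{2Tw}{w+(n\pi T)^2}\,,\qquad
F=\frac{\sinh(E/T)}E=\frac1T\prod_{n\ge1}\Big(1+\frac w{(n\pi T)^2}\Big)\,.
\]
The series shows that $A$ is Herglotz. Sums and negative reciprocals of
Herglotz functions are Herglotz. Thus so is the function $J$ defined by
\begin{equation}\label{J}
\frac{\pi\nu}{4H}=A+\frac CJ\,.
\end{equation}

Suppose now that there are two peaks, at $w_1<w_2$. By (\ref{force}), $H=g>0$
and $H'\le g'$ at both. Comparing (\ref{J}) with (\ref{split}), we find that
$J$ is real and analytic near both points, and that $J=F$ and $0<J'\le F'$
there. Then (\ref{loewner}) implies
\begin{equation}\label{absurd}
\frac1{w_2-w_1}\int_{w_1}^{w_2}F'(w)\,dw\le\sqrt{F'(w_1)\,F'(w_2)}\,.
\end{equation}
The partial products of $F$ have only negative zeros, and by Rolle's theorem so
do their derivatives. It follows that $\log F'$ is concave for $w>0$. The
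geometric mean of $F'$ over $[w_1,w_2]$ is therefore at least the right side of
(\ref{absurd}). Its arithmetic mean is strictly larger, since $F'$ is not
constant. This contradicts (\ref{absurd}).

At $T=0$, (\ref{force}) holds for $E\ne\mu$ with $g=(\pi\nu/4E)\,\Theta(E-\mu)$,
and the last term of (\ref{H}) becomes $-(1-\nu)\pi/4\sqrt w$. Thus
$d^2\vp/dw^2=H'-g'>0$, and the only possible peak is $E=\mu$. The claim is
proved.

Let $a$ be the smallest non-negative point of $\Sigma_*$. Any gap of $\Sigma_*$
above $a$ is a bounded interval on which $\vp\ge0$ and at whose ends $\vp=0$,
so it contains a peak. There is thus at most one such gap. As $\Sigma_*$ has no
isolated points,
\begin{equation}\label{bands}
\Sigma_*=\{a\le|E|\le b\}\cup\{|E|\ge c\}\,,\qquad 0\le a<b\le c\,,
\end{equation}
where $b=c$ means that there is no gap above $a$.

\head{The equilibrium condensate}
The field (\ref{crystal}) satisfies (Eqs.~(20) and (23) of \cite{stu})
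\begin{equation}\label{lame}
\si^2-\si'=a^2+b^2-c^2+2(c^2-b^2)\sn^2(\alpha x)\,,\qquad
\av\si=\alpha Z(u)+\frac{ab}c\ge0\,,
\end{equation}
where $Z$ is Jacobi's zeta function. Thus $h_-$ is the Lam\'e operator with band
edges $a^2,b^2,c^2$, and the Dirac spectrum of $\si_{abc}$ is exactly
(\ref{bands}). Its density of states lives on $\Sigma_*$, where $\vp=0$, and
its Lyapunov exponent vanishes on $\Sigma_*$, where $\rho$ lives. The last
three terms of (\ref{identity}) all vanish. Hence $\si_{abc}$ saturates
(\ref{bound}) and is an absolute minimum.

Conversely, these three terms must vanish for any minimizer $\si$. From
$\int\ell\,d\rho=0$ and the continuity of $\ell$ we get
$\Sigma\supset\Sigma_*$. From $\int\vp\,dk=0$ we get $\vp=0$ on $\Sigma$. If
$\Sigma$ were larger than $\Sigma_*$, then $\vp$ would vanish on a whole
interval outside $\Sigma_*$, and there would be infinitely many peaks. So
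$\Sigma=\Sigma_*$.

By the inverse spectral theorems stated in \cite{inverse}, $\si$ is then
smooth, and $\si^2-\si'$ is a translate of the potential in (\ref{lame}). For
$\gamma>0$ the last term of (\ref{identity}) forces $\av\si\ge0$, and for
$\gamma=0$ we can arrange this by reversing the sign of $\si$. Now
$\exp(-\int^x\si)$ is a Floquet solution of $h_-\psi=0$ with multiplier at most
one. Since zero lies at or below the bottom of the spectrum of $h_-$, there is
only one such solution up to normalization. Hence $\si$ is a translate of
$\si_{abc}$. This completes the proof of the Theorem.

The equilibrium problem is thereby reduced, for all $\nu$ and $\gamma$, to
minimizing an ordinary function of three variables:
\begin{equation}\label{three}
\min_\si\Omega[\si]=\min_{0\le a<b\le c}\Big\{\frac2{\pi^2}
\int_0^cW(E)\,\ell_{abc}(E)\,dE-\gamma m\,\ell_{abc}(0)\Big\}\,.
\end{equation}
Here, by the Lam\'e dispersion relation (Eq.~(49) of \cite{stu}), $\ell_{abc}$
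equals $\int_E^aG\,dr$ on $[0,a]$, zero on $[a,b]$, and $\int_b^EG\,dr$ on
$[b,c]$, where
\[
G(r)=\frac{r\,(r_0^2-r^2)}{\sqrt{(a^2-r^2)(b^2-r^2)(c^2-r^2)}}
\]
and $r_0\in[b,c]$ is fixed by $\ell_{abc}(c)=0$. For $\nu=1$ this is the
minimization carried out in \cite{stu}, whose result is therefore exact. For
$\nu<1$ it confirms the expectation of \cite{thies26} and extends it to
$\gamma>0$. Uniqueness also means that no two phases unrelated by symmetry are
degenerate anywhere in the phase diagram.

Two further facts follow from (\ref{split}). Let $T>0$, and write
$\xi=E/T$ and $U=A+C/F$. Then
\[
-\frac{dU}{dw}=-\Big(\frac1F\Big)'\,(C-Q)\,,\qquad
Q=\frac{\sinh\xi\cosh\xi-\xi}{\xi\cosh\xi-\sinh\xi}\,.
\]
The Taylor coefficients of the numerator and denominator of $Q$ are positive
and have the increasing ratios $4^n/2n$, $n\ge1$. So $Q$ increases from
$Q(0)=2$. At a peak $w_1$ we have $g'\ge H'>0$, that is, $Q<C$. Hence
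{\em there is no crystal for $\cosh(\mu/T)\le2$,} whatever $\gamma$ and $\nu$
are.

The second fact is that {\em for $\gamma=0$ and $\nu=1$ a crystal has $a=0$,}
so that it is the kink crystal of \cite{stu0}. Suppose instead that $a>0$. The
only peak $w_1$ lies in $(b^2,c^2)$, so on $[0,a^2]$ the maximum of $\vp$ is at
$w=0$, and $H(0)\le g(0)$. Only the first term of (\ref{H}) is present, so
$H(0)>0$. At $T=0$ this is already a contradiction, since $g(0)=0$. At $T>0$
the Schwarz inequality gives $H(w_1)^2\le H(0)\,[H(w_1)+w_1H'(w_1)]$. The same
inequality then holds for $g=\pi/4U$, and it reads
$U(0)\le U(w_1)-w_1U'(w_1)$. But $1/F$ is decreasing and convex, as its product
formula shows. On $[0,w_1]$ the function $-U'$ is thus a product of two
positive decreasing functions. So $U$ is strictly convex there, which gives the
opposite inequality.

\head{Phase boundaries}
The identity (\ref{identity}) tells us exactly when a constant $\si=m_*>0$ is
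the equilibrium state. Let $T>0$, put $E=m_*\cos t$ with $0\le t\le\pi$, and
expand $[W(E)-\pi\gamma m/m_*]\sin t=\sum_nW_n\sin nt$. We define
\begin{equation}\label{phih}
\vp_h=\pi\gamma m\,B_{m_*}-m_*\sum_{n\ge1}\frac{W_n}n\sin nt
\end{equation}
for $|E|<m_*$, and $\vp_h=0$ elsewhere. The function $\sin nt$, continued by
zero, obeys $D\sin nt=n\sin nt/(m_*\sin t)$ for $|E|<m_*$. By (\ref{DB}) the
corresponding measure $\rho_h$ therefore vanishes there. For $|E|>m_*$ it has a
continuous density, with at worst inverse square root singularities at
$\pm m_*$. (For the symmetric phase $m_*=0$ of the GN model we take $\vp_h=0$
and $\rho_h=W$.) Applying (\ref{identity}) to $\si$ and to $m_*$ and
subtracting, we have
\begin{equation}\label{difference}
\pi^2\big(\Omega[\si]-\Omega[m_*]\big)=\int\vp_h\,dk+\int\ell\,d\rho_h
+\pi^2\gamma m\,\big(|\av\si|-\av\si\big)\,.
\end{equation}

If $\vp_h(E_0)<0$ for some $0<E_0<m_*$, take
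$(a,b,c)=(E_0-\eta,E_0+\eta,m_*)$ in (\ref{crystal}). For small $\eta$ this is
a dilute array of bags with bound state energy $E_0$. Only the first term on
the right of (\ref{difference}) survives, and it is negative. If
$\rho_h(E_0)<0$ for some $E_0>m_*$, take $(a,b,c)=(m_*,E_0-\eta,E_0+\eta)$.
This is a ripple of amplitude $O(\eta)$. Only the second term survives, and it
is negative. If neither happens, (\ref{difference}) is non-negative for every
$\si$.

Thus {\em a homogeneous phase is the absolute minimum if and only if it is
stable against arbitrarily dilute bags and arbitrarily weak ripples.} These are
the two kinds of instability which Thies used to locate the phase boundaries
\cite{thies24,thies26}. We now see that there is no third kind.

\head{The bag mass}
At $T=0$ and $\mu\le m$ the multiplier for the vacuum $m_*=m$ is elementary.
With $|E|=m\cos\theta$ it is
\begin{equation}\label{vac}
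\vp_h=\frac\pi2\big[\varepsilon(E)-\nu\,(\mu-|E|)_+\big]\,,\qquad
\varepsilon(E)=\frac{2m}\pi(\sin\theta-\theta\cos\theta)+2\gamma m\,B_m(E)\,.
\end{equation}
To check this, write
$m(\sin\theta-\theta\cos\theta)=\int_0^m(r^2-E^2)_+^{1/2}\,dr/r$ and apply
(\ref{Dl}) to each constant field $\si=r$. One finds that $D$ of this function
is $\log(m/2|E|)+\arcosh(|E|/m)\,\Theta(|E|-m)$. Also,
$D(\mu-|E|)_+=\pi^{-1}\log|1-\mu^2/E^2|$. With (\ref{DB}) we obtain
\[
\rho_h=\Big[\arcosh\frac{|E|}m+\pi\gamma\sqrt{1-m^2/E^2}\,\Big]\,
\Theta(|E|-m)\ge0\,,
\]
so that (\ref{difference}) holds again. For $E>0$ the $\theta$ derivative of
$\varepsilon+\nu E$ is $2m\sin\theta\,(\theta/\pi+\gamma\tan\theta-\nu/2)$.
Hence $\varepsilon+\nu E$ is the variational energy of \cite{fz}, and its
minimum is ${\cal M}(\nu)/N$. It follows that $\vp_h\ge0$ precisely when
$\mu\le\mu_c\equiv{\cal M}(\nu)/N\nu$, and the vacuum is then the ground state.

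For every $\mu>\mu_c$ the ground state is a crystal. Suppose it were a constant
$a$. For $|E|>a$ the solution of (\ref{slack}) sits at its minimum $\vp=0$, so
$D\vp\le0$ and $0\le\rho\le W$ there. Since $W\to-\infty$ at $E=\mu$, we need
$a>\mu$. For constants $\si>\mu$ we have $\Omega=V(\si)+\nu\mu^2/2\pi$, and the
only positive stationary point of (\ref{veff}) is $m$. So $a=m>\mu$. But then
(\ref{vac}) is negative somewhere, and dilute bags lower $\Omega$.

At $\mu=0$, (\ref{difference}) gives
$\Omega[\si]-\Omega[m]\ge\int_0^m\varepsilon\,dk/\pi$. Take any $\si$ which
equals $m$ outside a bounded interval, and repeat it with period $L\to\infty$.
Each bound state $E_j>0$ becomes a narrow band holding one state per period.
The energy of the deformed condensate and its Dirac sea is therefore at least
$N\sum_j\varepsilon(E_j)$. With $N\nu_j$ fermions in the $j$th level, the total
energy is at least $\sum_j{\cal M}(\nu_j)$.

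Holes only add energy, and each continuum fermion costs at least $m$. Moreover
${\cal M}$ is concave, with ${\cal M}(0)=0$ and
$0\le{\cal M}'=Nm\cos\theta\le Nm$. So for integer $n\ge0$, any such state of
fermion number $N(n+\nu)$ has energy at least $n{\cal M}(1)+{\cal M}(\nu)$.
Feinberg and Hillel \cite{fh} found this value as the smallest among the
extrema, and here it appears as a bound on all profiles. In particular the
upper bound (\ref{mass}) is also a lower bound.

\head{Aperiodic and time dependent backgrounds}
Finally, we put the system on a ring of length $L$, with an arbitrary square
integrable $\si(x)$ and the boundary condition $\psi(L)=e^{i\vartheta}\psi(0)$.
The Dirac determinant, divided by the free one, is
$(\Delta(z)-\cos\vartheta)/(\cos zL-\cos\vartheta)$. The exact grand potential
$\Omega_L$ of the ring is (\ref{omega}) with $\ell(z)-|y|$ replaced by $L^{-1}$
times the logarithm of the modulus of this ratio. If $s$ is the smaller
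eigenvalue of the transfer matrix, then
\begin{equation}\label{ring}
\log|2\Delta-2\cos\vartheta|=L\ell+\log|1-se^{i\vartheta}|
+\log|1-se^{-i\vartheta}|\,,
\end{equation}
and $|s|=e^{-L\ell}\le e^{-L|y|}$ by (\ref{facts}). The same holds at $\si=0$.
Since $-\log(1-e^{-L\omega})$ is convex, its Matsubara sum is bounded by its
integral, and so
\begin{equation}\label{uniform}
|\Omega_L[\si]-\Omega[\si]|\le-\frac4{\pi L}\int_0^\infty
\log(1-e^{-L\omega})\,d\omega=\frac{2\pi}{3L^2}\,.
\end{equation}
This bound is independent of $\si$. No field on the ring, however disordered,
can go more than $2\pi/3L^2$ below (\ref{three}). On the other hand, the
crystal fits on the ring after a dilation by $1+O(1/L)$, under which
(\ref{linear}) is continuous. Hence $\inf_\si\Omega_L$ tends to (\ref{three})
as $L\to\infty$.

Dependence on Euclidean time $\tau$ is handled by a standard use of H\"older's
inequality. Let $T>0$ and let $\si(x,\tau)$ be smooth. With a cutoff on the
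momenta on the ring, the Fock space of one flavor is finite dimensional. The
determinant is the $n\to\infty$ limit of $\Tr\prod_{j=1}^ne^{-K_j/nT}$, where
$K_j$ is the Hermitian grand canonical Hamiltonian in the field $\si(x,j/nT)$,
and
\[
\Big|\Tr\prod_{j=1}^ne^{-K_j/nT}\Big|\le
\prod_{j=1}^n\big(\Tr e^{-K_j/T}\big)^{1/n}\,.
\]
The rest of the action, including the counterterm, is local in $\tau$. At every
cutoff, then, the real part of the Euclidean effective action $S_E$ is at least
the time average of the static actions. Only the diagram of second order in
$\si$ diverges, and it is renormalized by fixing $m$, so the continuum limit is
the same as with the cutoff in (\ref{omega}). Measuring $S_E$ from its value at
$\si=0$, we conclude that
\begin{equation}
\frac T{NL}\re S_E[\si]\ge T\int_0^{1/T}\Omega_L[\si(\cdot,\tau)]\,d\tau
\ge\min\Omega-\frac{2\pi}{3L^2}\,.
\end{equation}
In the thermodynamic limit no such time dependent field has a smaller real
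action density than the static condensate of the Theorem.

All our statements concern the leading order in $N$. They do not address the
phonon fluctuations which are expected to turn the crystal into quasi-long
range order at finite $N$ \cite{bmrs}. The construction of the bound goes
through unchanged for several unequal chemical potentials, but (\ref{split})
does not, and we leave open how many gaps can then appear at $T>0$.

\end{document}
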